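\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newcommand{\sch}{\mathit{Sch}}
\newcommand{\sm}{\mathit{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\uSH}{\underline{\mathrm{SH}}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\uDM}{\underline{\mathrm{DM}}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\HR}{\mathit{HR}}
\newcommand{\Rtr}{R_{\mathit{tr}}}
\newcommand{\nis}{{\mathrm{Nis}}}
\newcommand{\cdh}{{\mathrm{cdh}}}
\newcommand{\qfh}{{\mathrm{qfh}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Aff}{\mathbf A}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\un}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\derL}{\mathbf L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
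\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Integral mixed motives without alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski and D\'eglise proved that, over a finite dimensional noetherian
scheme defined over a field, and with the characteristic exponent inverted,
$\cdh$-motives are the modules over the motivic Eilenberg-MacLane spectrum.
We give a short proof of this theorem. It uses neither resolution of
singularities nor alterations, and it does not assume the case of a field.
Its geometric content is one explicit homotopy, which shows that the symmetric
powers of a smooth scheme are, up to Frobenius, built out of smooth schemes.
The same argument identifies Nisnevich motives with $\cdh$-motives over any
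normal base.
\end{abstract}

\maketitle

\setcounter{tocdepth}{3}
\tableofcontents

Integral motives over a scheme can be defined in two ways. One may start from
sheaves with transfers, and then the link with algebraic cycles is built in.
One may also take modules over the spectrum which represents motivic
cohomology, and then the six operations are inherited from stable homotopy
theory. R\"ondigs and {\O}stv{\ae}r \cite{RO} showed that the two definitions
agree over a field of characteristic zero. Hoyois, Kelly and {\O}stv{\ae}r
\cite{HKO} did the same over a perfect field $k$ of characteristic exponent
$p$, with coefficients in a $\ZZ[1/p]$-algebra $R$. The main theorem of
Cisinski and D\'eglise in \cite[Theorem 5.1]{CD15} extends this to every
noetherian $k$-scheme $X$ of finite dimension: if $\HR_{X/k}$ is the pullback
to $X$ of the motivic Eilenberg-MacLane spectrum of $k$, then
$$\HR_{X/k}\Mod\simeq\DM_\cdh(X,R)\, .$$

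Their proof treats more and more general bases in turn. Over a field, it
combines duality with Gabber's alterations of degree prime to $\ell$. Regular
schemes are reached through Spivakovsky's form of Popescu's theorem. Singular
schemes require Gabber's theorem again, together with the
$\ell\mathrm{dh}$-descent theorems of Kelly \cite{Kelly}. Elmanto and Kolderup
\cite{EK} later put the first two steps in an axiomatic form, with the same
geometric input.

Another approach goes back to Suslin and Voevodsky, who described relative
zero-cycles by symmetric powers \cite{SV96,Voe}. These schemes are singular,
but their singularities can be studied by hand. Hu \cite{Hu} recently did so
for linear actions of groups of invertible order, by induction on the size of
the stabilizers, and thereby removed resolution of singularities from the
computation of the motivic Steenrod algebra in characteristic zero. The work
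closest to ours is that of Zhang \cite{Zhang}. He runs an induction on
stabilizers for permutation quotients of tori, and deals with wild stabilizers
by means of elementary symmetric polynomials and a Frobenius telescope. This
shows that Voevodsky's spectrum is stable under base change once the residue
characteristics are inverted, even in mixed characteristic. He deduces that
Nisnevich motives are modules over this spectrum. As localization implies
$\cdh$-descent, this gives a second route to the equivalence above. However,
his deduction takes the theorem over fields as an input, and so it still rests
on resolution of singularities or on alterations.

\bigskip

We prove the theorem of Cisinski and D\'eglise (Theorem \ref{thm:main}) over
all bases at once. Call a presheaf on $X$-schemes of finite type \emph{lisse}
if, up to motivic equivalence, it is the left Kan extension of its restriction
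to smooth $X$-schemes. The proof has three steps.
\begin{enumerate}
\item If $P$ is \'etale over a permutation representation of a finite group
$G$, then $P/G$ is lisse up to Frobenius (Theorem \ref{thm:quotient}).
\item Hence the presheaves with transfers which generate $\DM_\cdh(X,R)$ are
lisse, locally for the $\cdh$-topology (Theorem \ref{thm:cycles}).
\item Hence forgetting transfers commutes with all pullbacks
(Proposition \ref{prop:basechange}), and the theorem follows formally.
\end{enumerate}
Along the way we obtain the localization property of $\DM_\cdh$
(Corollary \ref{cor:loc}). We also obtain the comparison with Nisnevich
motives, proved in \cite{CD15} for regular schemes, for all normal schemes
(Corollary \ref{cor:normal}).

The induction on stabilizers in the first step is found in the papers of Hu
and Zhang. Symmetric polynomials and Frobenius as a substitute for averaging,
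and the passage to cycles by group completion and delooping, are found in
Zhang's. Contracting in \'etale coordinates is the idea behind the localization
theorem of Morel and Voevodsky \cite{MV}. The formal link between base change,
localization and modules is due, for the Nisnevich topology, to Cisinski and
D\'eglise \cite[\S 11.4]{CD19}. Our contribution is to carry out the induction
for arbitrary \'etale charts, and to use it to compare the smooth site with the
site of all schemes of finite type. Arbitrary charts give access to all the
generators of $\DM_\cdh$, so that the case of a field becomes a consequence.
The comparison of sites takes the place of Kelly's theorems.

As a result, the proof needs no alterations, no $\ell\mathrm{dh}$-topology, no
form of Popescu's theorem and no continuity property of motives. Besides the
construction of the categories, it quotes the six operations and $\cdh$-descent
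in $\SH$ (\ref{num:inputs}), and descent of relative cycles along finite
surjections (\ref{num:cycles}). No result of \cite{CD15}, \cite{Hu} or
\cite{Zhang} is used. We do not revisit the finiteness and duality theorems of
\cite{CD15}, whose proofs call on Gabber's results separately.

\section*{Conventions}

The letter $k$ denotes a field, not necessarily perfect, $p$ is its
characteristic exponent, and $R$ is a commutative $\ZZ[1/p]$-algebra. By a
scheme we mean a noetherian $k$-scheme of finite dimension. We write $\sch_X$
for the category of separated $X$-schemes of finite type, and $\sm_X$ for the
subcategory of smooth ones. Products are taken over $X$. Geometric points have
values in algebraically closed fields.

Triangulated categories are identified with their underlying stable
$\infty$-categories, and functors between them are derived.

\section{Motives and their underlying spectra}

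\begin{num}\label{num:delta}
\textit{The two sites}.--
We work with presheaves of spectra on $\sch_X$. A presheaf of sets $F$, for
instance an object of $\sch_X$, defines such a presheaf $\Sigma^\infty_+F$.
A complex of abelian presheaves is viewed as a presheaf of Eilenberg-MacLane
spectra. For $t=\nis$ or $\cdh$, a \emph{$t$-motivic equivalence} is a map
which becomes invertible when $t$-descent and $\Aff^1$-invariance are imposed.

Let $\rho^*$ be the functor of restriction to $\sm_X$, and $\rho_!$ its left
adjoint. Both preserve colimits and $\nis$-motivic equivalences. This is formal
for $\rho_!$. For $\rho^*$, it holds because a scheme \'etale over a smooth one
is smooth, and because $\rho^*(\Aff^1\times T)=\Aff^1\times\rho^*(T)$; see
\cite[\S 1.4]{Khan}. We denote by $\delta(F)$ the $\nis$-motivic localization of
the cone of the counit $\rho_!\rho^*F\to F$. The functor $\delta$ preserves
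colimits, inverts $\nis$-motivic equivalences, and vanishes on
$\Sigma^\infty_+Y$ for $Y$ in $\sm_X$.
\end{num}

\begin{df}
A presheaf of spectra $F$ on $\sch_X$ is \emph{lisse} if $\delta(F)=0$.
\end{df}

Lisse presheaves are thus stable under colimits and shifts.

\begin{num}\label{num:categories}
\textit{The stable categories}.--
We have a commutative square of symmetric monoidal left adjoints, compatible
with pullback along any morphism of schemes:
$$\xymatrix{
\SH(X)\ar[r]^{\varphi^*}\ar[d]_{\iota}&\DM(X,R)\ar[d]^{\lambda}\\
\uSH_\cdh(X)\ar[r]&\uDM_\cdh(X,R)\, .
}$$
The upper row is built on $\sm_X$ with the Nisnevich topology, and the lower
row on $\sch_X$ with the $\cdh$-topology. On the left one takes presheaves of
spectra, and on the right complexes of $R$-linear presheaves with transfers.
In each case one imposes descent and $\Aff^1$-invariance, and inverts the
pointed scheme $\GG$; see \cite[\S 11.1]{CD19}. The right adjoints of the upper
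and lower arrows, which forget transfers, are denoted by $\varphi_*$ and $U$.
The right adjoint of $\iota$ is denoted by $\kappa$. Each of the four
categories is compactly generated by the Tate twists of representable objects,
so that these right adjoints preserve sums. They also commute with twists.

By definition, $\DM_\cdh(X,R)$ is the localizing subcategory of
$\uDM_\cdh(X,R)$ generated by the motives $M_X(Y)(n)$, for $Y$ in $\sm_X$ and
$n\in\ZZ$. By Mayer-Vietoris, the schemes $Y$ which are \'etale over some
$\Aff^d_X$ suffice, here as well as in $\DM(X,R)$. The square induces an
adjunction of premotivic categories
$$\psi^*=\lambda\varphi^*:\SH(X)\rightleftarrows\DM_\cdh(X,R):\psi_*=\kappa U\, ,$$
and $\psi_*$ is conservative because the image of $\psi^*$ contains generators.
For the same reason, $\varphi_*$ is conservative.

Each category of the square is a localization of the corresponding category of
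\emph{prespectra}, that is, of sequences of presheaves $F_n$ with maps
$\GG\wedge F_n\to F_{n+1}$ (see \cite{Hovey} for the comparison with symmetric
spectra). The left adjoints above and the pullbacks are computed termwise. The
object defined by a prespectrum is
\begin{equation}\label{eq:colim}
\varinjlim_n\ \GG^{\wedge -n}\wedge\Sigma^\infty_{\GG}F_n\, .
\end{equation}
Let $\Rtr(Y)$ be the presheaf with transfers represented by $Y$. Then $M_X(Y)$
is defined by a prespectrum whose $n$-th term is a direct factor of
$\Rtr(Y\times\GG^n)$.
\end{num}

\begin{lm}\label{lm:termwise}
The functors $\varphi_*$ and $U$ can be computed by forgetting transfers
termwise on arbitrary prespectra. The same holds for the exchange maps
$\iota\varphi_*\to U\lambda$ and $f^*U\to Uf^*$.
\end{lm}

\begin{proof}
It suffices to see that forgetting transfers commutes with the localization of
prespectra. The $n$-th term of the localization of $(F_n)_n$ is
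$$\varinjlim_r\ \Omega^r_{\GG}\,C_*\,L_t\,F_{n+r}\, ,$$
where $L_t$ is derived sheafification and $C_*$ is the Suslin construction.
Forgetting transfers commutes with $L_t$: this is the compatibility of the
Nisnevich and $\cdh$ topologies with transfers, on which the construction of
the categories rests \cite[\S\S 10.3, 10.4]{CD19}. It commutes with the other
operations, as these are made of colimits, fibres and functors of the form
$F\mapsto F(V\times -)$.
\end{proof}

\begin{num}\label{num:tau}
\textit{The comparison functor}.--
Put $\HR_X=\varphi_*(\un_X)$. If $a:X\to\Spec(k)$ is the structural morphism,
put $\HR_{X/k}=a^*(\HR_k)$. The exchange map of $\varphi_*$ and the unit of
$\lambda$ give a morphism of ring spectra
$$\theta_X:\HR_{X/k}\to\HR_X\to\psi_*(\un_X)\, .$$
Through $\theta_X$, the spectrum $\psi_*(M)$ is an $\HR_{X/k}$-module
$\tau_*(M)$. This defines the adjunction
$$\tau^*:\HR_{X/k}\Mod\rightleftarrows\DM_\cdh(X,R):\tau_*$$
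considered in \cite[4.5]{CD15}. On free modules, we have
$\tau^*(\HR_{X/k}\otimes E)=\psi^*(E)$.
\end{num}

\begin{num}\label{num:inputs}
\textit{The six operations}.--
Consider a premotivic category which is $\Aff^1$-invariant, in which the Tate
twist is invertible, and which is compactly generated by the twisted motives of
smooth schemes. It is \emph{motivic} \cite[Def. 2.4.45]{CD19} as soon as it has
the \emph{localization property}: it vanishes on the empty scheme and, for each
closed immersion $i$ with open complement $j$, the pair $(i^*,j^*)$ is
conservative and the counit $i^*i_*\to 1$ is invertible. The category $\SH$ is
motivic \cite{MV,Ayoub}. We shall use the following general facts, none of which
involves transfers.
\begin{itemize}
\item[(S1)] In a motivic category, the map
$M\otimes g_*(N)\to g_*(g^*(M)\otimes N)$ is invertible for $g$ proper. If
$\psi^*$ is the left adjoint in a premotivic adjunction between motivic
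categories, so is the exchange map $\psi^*g_*\to g_*\psi^*$
\cite[2.4.50, 2.4.53]{CD19}.
\item[(S2)] The objects $g_*(\un_{X'})(n)$, for $g:X'\to X$ proper and
$n\in\ZZ$, generate $\SH(X)$ as a localizing subcategory
\cite[2.2.23]{Ayoub}, \cite[4.2.13]{CD19}.
\item[(S3)] The functor $\iota:\SH(X)\to\uSH_\cdh(X)$ is fully faithful
\cite[\S 3.3]{Khan}. This restates Cisinski's theorem that motivic spectra
satisfy $\cdh$-descent \cite[Prop. 3.7]{Cis}, a consequence of localization and
proper base change in $\SH$.
\end{itemize}
\end{num}

\section{Quotients by permutation groups}

In this section, we fix a scheme $X$ and a finite group $G$.

\begin{df}
A \emph{chart} is an object $P$ of $\sch_X$ with an action of $G$, which admits
an equivariant \'etale morphism $u:P\to\Aff^I_X$ for some finite $G$-set $I$.
\end{df}

\begin{num}
By Zariski's main theorem, a chart $P$ is quasi-affine over $X$. Hence the
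quotient $P/G$ exists in $\sch_X$. The morphism $P\to P/G$ is finite and
surjective, its geometric fibres are the orbits, and its formation commutes
with flat base change on $P/G$ \cite[Exp.~V, \S 1]{SGA1}.

If $q$ is a power of $p$, we write $P^{(q)}$ for the pullback of $P$ along the
$q$-th power endomorphism of $X$, and $\Fr_q:P\to P^{(q)}$ for the relative
Frobenius. (In characteristic zero, $q=1$ and $\Fr_q$ is the identity.) The
morphism $u^{(q)}:P^{(q)}\to\Aff^I_X$ makes $P^{(q)}$ a chart, and
$u^{(q)}(\Fr_q(x))=u(x)^q$, where the power is taken coordinatewise. Taking the
colimit along relative Frobenius maps in presheaves of sets, we put
$$\langle P/G\rangle=\varinjlim_q\ P^{(q)}/G
\qquad\text{and}\qquad
D(P)=\delta\big(\Sigma^\infty_+\langle P/G\rangle\big)\, .$$
The functor $D$ inverts $\Fr_q$ by construction. It inverts the projection
$\Aff^1\times P\to P$, because $(\Aff^1\times P^{(q)})/G=\Aff^1\times(P^{(q)}/G)$.
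\end{num}

\begin{thm}\label{thm:quotient}
For any chart $P$, the presheaf $\Sigma^\infty_+\langle P/G\rangle$ is lisse.
\end{thm}

We shall contract a neighbourhood of the deepest stratum of $P$ onto that
stratum. This requires an excision lemma.

\begin{num}\label{num:fixed}
Let $\pi:P'\to P$ be an equivariant \'etale morphism of charts, and $H$ a
subgroup of $G$. Then the fixed subscheme $P'^H$ \emph{is open in}
$\pi^{-1}(P^H)$. Indeed, $H$ acts on $\pi^{-1}(P^H)$ over $P^H$, and the
diagonal of an \'etale morphism is open. Applying this to $u$, we see that $P^H$
is \'etale over $\Aff^{I/H}_X$, hence smooth over $X$.

Let $Z$ be a $G$-stable closed subscheme of $P$. We call $\pi$ a
\emph{neighbourhood of $Z$} if $\pi^{-1}(Z)\to Z$ is an isomorphism. We then
regard $Z$ as a subscheme of $P'$.
\end{num}

\begin{lm}\label{lm:excision}
A neighbourhood $\pi:P'\to P$ of $Z$ induces an isomorphism from the cone of
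$D(P'\setminus Z)\to D(P')$ to the cone of $D(P\setminus Z)\to D(P)$.
\end{lm}

\begin{proof}
Remove from $P'$ the subsets $\pi^{-1}(P^H)\setminus P'^H$, which are closed by
\ref{num:fixed}. What remains is a $G$-stable open subscheme $P''$ containing
$Z$. Both $P''\to P'$ and $P''\to P$ are neighbourhoods of $Z$ which preserve
the stabilizers of geometric points. So we may assume that $\pi$ has this
property.

Let $x$ be a geometric point of $P$, with stabilizer $G_x$. The pullback of $P$
to the strict henselization of $P/G$ at $x$ is the disjoint union of the strict
henselizations of $P$ at the points of the orbit of $x$. Flat base change gives
$$\cO^{sh}_{P/G,x}=(\cO^{sh}_{P,x})^{G_x}\, ,$$
and likewise for $P'$. Thus $P'/G\to P/G$ induces isomorphisms of strict
henselizations, so it is \'etale. Over the image of $Z$, it is moreover
bijective on geometric points, hence an isomorphism. Together with the open
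subscheme $(P\setminus Z)/G$, it therefore defines a distinguished Nisnevich
square. The same applies to each $\pi^{(q)}$. We apply $\delta$ to these squares
and take the colimit over $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
We show by induction on $m$ that $D(P)=0$ whenever the stabilizers of all
geometric points of $P$ have order at most $m$. If $m=0$, then $P$ is empty.
Assume $m\geq 1$, and let $\mathscr H$ be the set of subgroups of $G$ of order
$m$. The closed subschemes $P^H$, for $H\in\mathscr H$, are pairwise disjoint.
Let $Z$ be their union.

The quotient $Z/G$ is a disjoint union of schemes $P^H/N_G(H)$, and $N_G(H)/H$
acts freely on the smooth $X$-scheme $P^H$. Hence $Z/G$ is smooth over $X$. So
is each $Z^{(q)}/G$, for the same reason, and we get
\begin{equation}\label{eq:stratum}
D(Z^{(q)})=0\quad\text{for all $q$.}
\end{equation}
On the other hand, by induction, $D$ vanishes on any chart with an equivariant
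map to $P\setminus Z$. Lemma \ref{lm:excision} then shows:
\begin{equation}\label{eq:nbhd}
\text{$D$ inverts all neighbourhoods of $Z\subset P$ and of
$\Aff^1\times Z\subset\Aff^1\times P$.}
\end{equation}

\smallskip
\noindent\emph{Averaging}.
From now on, $q$ is the largest power of $p$ which divides $m$. The integer
$\binom mq$ is invertible in $k$, since for $p>1$ it is congruent to $m/q$
modulo $p$. Let $e_q$ be the elementary symmetric polynomial of degree $q$ in
$m$ variables. For $H\in\mathscr H$, define $r_H:P\to\Aff^I_X$ by
$$r_H(x)_i=\tbinom mq^{-1}\,e_q\big((u(hx)_i)_{h\in H}\big)\, ,\qquad i\in I\, .$$
The following properties are read off from this formula:
\begin{itemize}
\item[(i)] $r_{gHg^{-1}}(gx)=g\,r_H(x)$ for all $g\in G$;
\item[(ii)] $r_H(x)$ is fixed by $H$;
\item[(iii)] $r_H(x)=u(x)^q$ if $x$ is fixed by $H$.
\end{itemize}

\smallskip
\noindent\emph{The homotopy}.
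Let $N'$ be the scheme of quadruples $(t,x,H,y)$ in
$\Aff^1\times P\times\mathscr H\times P^{(q)}$ such that
\begin{equation}\label{eq:homotopy}
u^{(q)}(y)=t\,u(x)^q+(1-t)\,r_H(x)\, .
\end{equation}
By (i), the group $G$ acts on $N'$ (by conjugation on $\mathscr H$). The
projection $(t,x):N'\to\Aff^1\times P$ is \'etale, since $u^{(q)}$ is. By (iii),
it has an equivariant section $s$ over $\Aff^1\times Z$, given on
$\Aff^1\times P^H$ by $s(t,x)=(t,x,H,\Fr_q(x))$. The image of $s$ is open in the
inverse image of $\Aff^1\times Z$. Removing from $N'$ the rest of this inverse
image, we obtain a neighbourhood $N$ of $\Aff^1\times Z$ in $\Aff^1\times P$.

In the fibre of $N$ at $t=1$, let $V_1$ be the locus where $y=\Fr_q(x)$. It is
open in that fibre, because $y$ and $\Fr_q(x)$ have the same image under the
\'etale morphism $u^{(q)}$. In the fibre at $t=0$, let $V_0$ be the locus where
$y$ is fixed by $H$. It is open in that fibre, by (ii) and \ref{num:fixed}. For
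$\epsilon=0,1$, the scheme $V_\epsilon$ is $G$-stable and contains
$s(\{\epsilon\}\times Z)$, so that $x:V_\epsilon\to P$ is a neighbourhood of $Z$.

\smallskip
\noindent\emph{Conclusion}.
By \eqref{eq:nbhd} and homotopy invariance, $D$ inverts the projections of
$V_0$, $V_1$ and $N$ to $P$. Hence it inverts the upper row of the commutative
diagram
$$\xymatrix{
V_1\ar[r]\ar[d]_x&N\ar[d]^y&V_0\ar[l]\ar[d]^y\\
P\ar[r]^{\Fr_q}&P^{(q)}&Z^{(q)}\ar[l]\, .
}$$
The left square shows that $D(N)\to D(P^{(q)})$ is invertible. The right square
and \eqref{eq:stratum} show that it is zero. Therefore
$D(P)\simeq D(P^{(q)})=0$.
\end{proof}

\section{Symmetric powers and relative cycles}

We now apply Theorem \ref{thm:quotient} to the presheaves $\Rtr(Y)$ on
$\sch_X$, whose transfers we forget. Throughout this section, $Y$ is an object
of $\sch_X$ which is \'etale over some $\Aff^d_X$.

\begin{thm}\label{thm:cycles}
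The presheaf $\Rtr(Y)$ has the following properties.
\begin{itemize}
\item[(a)] It is $\cdh$-locally equivalent to a lisse presheaf.
\item[(b)] For any morphism of schemes $f:X'\to X$, the map
$f^*\Rtr(Y)\to\Rtr(Y_{X'})$ is a $\cdh$-local equivalence.
\item[(c)] If $X$ is normal, the counit $\rho_!\rho^*\Rtr(Y)\to\Rtr(Y)$ is a
$\cdh$-motivic equivalence.
\end{itemize}
\end{thm}

The proof consists in replacing cycles by differences of points of symmetric
powers.

\begin{num}\label{num:cycles}
\textit{Relative cycles}.--
Put $c(Y)(T)=c_{\mathit{equi}}(Y_T/T,0)[1/p]$, the group of relative cycles on
$Y_T$ which are finite over $T$, with $p$ inverted \cite[\S 3.3]{SV00}. It is
torsion free, and $\Rtr(Y)=c(Y)\otimes_\ZZ R$ \cite[\S 9.1]{CD19}.

Such a cycle $\alpha$ has a fibre $\alpha_\Omega\in\ZZ[1/p][Y(\Omega)]$ at each
geometric point $\Spec(\Omega)\to T$, where $Y(\Omega)$ is the set of points
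over $X$. Fibres are compatible with pullback, and the fibre of the graph of a
morphism is the value of that morphism. If $T$ is integral and $\Omega$ is an
algebraic closure of its function field $K$, then $\alpha_\Omega$ is invariant
under $\Aut(\Omega/K)$ and determines $\alpha$.

Beyond these basic properties, we need the theorem of Suslin and Voevodsky that
$c(Y)$ \emph{is a $\qfh$-sheaf}, $p$ being inverted
(\cite[4.2.7]{SV00}; see also \cite[\S 10.5]{CD19}). We use it only for the
coverings given by finite surjective morphisms.
\end{num}

\begin{num}\label{num:sym}
\textit{Symmetric powers}.--
The formation of $\Sym^n(Y)=Y^n/\fS_n$ commutes with any base change on $X$,
because $Y$ is flat. Indeed, the corresponding statement for the symmetric
tensors of a module is clear when the module is free, and follows for flat
modules from Lazard's theorem. In particular,
$$\Sym^n(Y^{(q)})=\Sym^n(Y)^{(q)}\quad\text{and}\quad
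\Sym^m(Y)\times\Sym^n(Y)=Y^{m+n}/(\fS_m\times\fS_n)\, .$$
We obtain a presheaf of commutative monoids
$$S(Y)=\coprod_{n\geq 0}\langle Y^n/\fS_n\rangle\, ,$$
whose objectwise group completion is denoted by $A(Y)$.

Let $W=\Sym^n(Y^{(q)})$. The morphism $Y^n\to W$ is finite and surjective, and
its geometric fibres are the $\fS_n$-orbits. Thus
$\fS_n\times Y^n\to Y^n\times_WY^n$ is finite and surjective as well. It follows
that the sum of the graphs of the $n$ projections, which is an invariant element
of $c(Y)(Y^n)$, descends uniquely to $W$. By uniqueness, the resulting maps
$W\to c(Y)$ are compatible with Frobenius, with addition, and with base change
on $X$. They define a morphism of abelian presheaves
$$\sigma:A(Y)[1/p]\to c(Y)\, .$$
\end{num}

\begin{lm}\label{lm:lisse}
The presheaf $A(Y)\otimes^\derL_\ZZ R$ is lisse.
\end{lm}

\begin{proof}
Write $S=S(Y)$ and $A=A(Y)$. Each power $S^r$ is a coproduct of presheaves
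$\langle Y^n/G\rangle$, where $G\subset\fS_n$ is a product of symmetric groups.
The morphism $Y^n\to(\Aff^d_X)^n$ makes $Y^n$ a chart, so $\Sigma^\infty_+S^r$ is
lisse by Theorem \ref{thm:quotient}. The iterated bar construction $B^jS$ is the
realization of a simplicial presheaf whose terms are powers of $S$. Hence
$\Sigma^\infty B^jS$ is lisse.

The map $BS\to BA$ is an objectwise equivalence. Indeed, it is a map of
connected $H$-spaces, and the homology $\Tor^{\ZZ[S]}_*(\ZZ,\ZZ)$ does not change
when $\ZZ[S]$ is replaced by its localization $\ZZ[A]$. Therefore
$B^jS\simeq B^jA$ for all $j\geq 1$, and the Eilenberg-MacLane spectrum of $A$,
which is $\varinjlim_j(\Sigma^\infty B^jA)[-j]$, is lisse. Finally, a free
resolution of the abelian group $R$ presents $A\otimes^\derL_\ZZ R$ as the cone of
a map between sums of copies of $A$.
\end{proof}

The next lemma is a variant of \cite[Theorem 6.8]{SV96}.

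\begin{lm}\label{lm:sigma}
The map $\sigma$ is bijective on normal integral schemes, and it induces an
isomorphism of the associated $\cdh$-sheaves.
\end{lm}

\begin{proof}
Let $T$ be an integral object of $\sch_X$, with function field $K$, and let
$\Omega$ be an algebraic closure of $K$. As $\Fr_q$ is bijective on
$\Omega$-points, the $\Omega$-points of $\Sym^n(Y^{(q)})$ are the effective
elements of degree $n$ in $\ZZ[Y(\Omega)]$. For $a:T\to\Sym^n(Y^{(q)})$, we have
$\sigma(a)_\Omega=a_\Omega$, as one sees by lifting the point $a_\Omega$ to $Y^n$.
Since $T$ is integral and the target is separated, $a_\Omega$ determines $a$.
Hence $\sigma$ is injective on $T$.

We claim that any $\alpha\in c(Y)(T)$ falls in the image of $\sigma$ after
pullback along some finite birational morphism $T'\to T$, with $T'$ integral.
Multiplying $\alpha$ by a power of $p$, we may assume that $\alpha_\Omega$ has
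integer coefficients. Let $\beta_+$ and $\beta_-$ be its positive and negative
parts, of degrees $n_+$ and $n_-$. The pair $(\beta_+,\beta_-)$ is an
$\Omega$-point of
$$W=\Sym^{n_+}(Y)\times\Sym^{n_-}(Y)\, .$$
Being invariant under $\Aut(\Omega/K)$, it is defined over a finite purely
inseparable extension of $K$. So its image in $W^{(q)}$ is a $K$-point for $q$
large enough. Let $T'$ be the reduced closure of this $K$-point in
$T\times W^{(q)}$. It is birational over $T$. It is also finite over $T$, because
it lies in the image of the $(n_++n_-)$-th power over $T$ of the support of
$\alpha$, and this power is finite over $T$. The projection $T'\to W^{(q)}$ gives
two elements $a_\pm\in S(Y)(T')$. The cycles $\sigma(a_+-a_-)$ and $\alpha_{T'}$
have the same fibre at $\Omega$, so they are equal. This proves the claim.

If $T$ is normal, then $T'=T$, whence the first assertion. For the second, take
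a section of the kernel or of the cokernel of $\sigma$ over an arbitrary $T$ in
$\sch_X$. We show that it vanishes $\cdh$-locally, assuming by noetherian
induction that its restrictions to closed subschemes other than $T$ do. If $T$
is not integral, its reduced irreducible components form a $\cdh$-covering by
such subschemes. If $T$ is integral, the section vanishes on some finite
birational $T'\to T$. This morphism, together with a nowhere dense closed
subscheme outside of which it is invertible, is a $\cdh$-covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Put $E(Y)=A(Y)\otimes^\derL_\ZZ R$. As $p$ is invertible in $R$ and $c(Y)$ is
torsion free, $\sigma$ induces a map $E(Y)\to\Rtr(Y)$. Assertion (a) follows
from the two lemmas.

For a presheaf $F$, the value of $f^*F$ on $T'$ is the colimit of the $F(T)$
over all $X$-morphisms from $T'$ to objects $T$ of $\sch_X$. This colimit is
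filtered. Hence $f^*$ commutes with finite products, group completion and the
formation of Eilenberg-MacLane spectra. It also commutes with colimits, and acts
on representable presheaves by base change. So \ref{num:sym} gives
$f^*E(Y)=E(Y_{X'})$, compatibly with $\sigma$. Since $f^*$ preserves $\cdh$-local
equivalences, (b) follows from Lemma \ref{lm:sigma}, applied over $X$ and over
$X'$.

If $X$ is normal, so is any smooth $X$-scheme. Then
$\rho^*E(Y)\to\rho^*\Rtr(Y)$ is a Zariski local equivalence, by
Lemma \ref{lm:sigma}. In the square
$$\xymatrix{
\rho_!\rho^*E(Y)\ar[r]\ar[d]&E(Y)\ar[d]\\
\rho_!\rho^*\Rtr(Y)\ar[r]&\Rtr(Y)
}$$
the upper and left arrows are thus $\nis$-motivic equivalences, and the right
arrow is a $\cdh$-local equivalence. This proves (c).
\end{proof}

\section{Comparison theorem}

We can now prove the theorem of Cisinski and D\'eglise. Recall that $k$ is any
field, and that its characteristic exponent is invertible in $R$.

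\begin{thm}\label{thm:main}
Let $X$ be a noetherian $k$-scheme of finite dimension. Then the functor
$$\tau^*:\HR_{X/k}\Mod\to\DM_\cdh(X,R)$$
of paragraph \ref{num:tau} is an equivalence.
\end{thm}

The first step is to translate Theorem \ref{thm:cycles} in terms of spectra.

\begin{prop}\label{prop:basechange}
Let $X$ be a scheme.
\begin{itemize}
\item[(a)] For any morphism of schemes $f:X'\to X$ and any $M$ in
$\DM_\cdh(X,R)$, the exchange map $f^*\psi_*(M)\to\psi_*f^*(M)$ is invertible.
\item[(b)] If $X$ is normal, then for any $M$ in $\DM(X,R)$, the map
$\varphi_*(M)\to\psi_*\lambda(M)$ induced by the unit of $\lambda$ is invertible.
\end{itemize}
\end{prop}

\begin{proof}
All these functors commute with sums and twists. So we may assume that
$M=M_X(Y)$, with $Y$ \'etale over an affine space. Each $Y\times\GG^n$ is then
\'etale over an affine space too. By Lemma \ref{lm:termwise}, we may compute
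with a prespectrum whose terms are direct factors of the presheaves
$\Rtr(Y\times\GG^n)$, to which Theorem \ref{thm:cycles} applies.

The map of (a) is the composite
$$f^*\kappa U(M)\to\kappa f^*U(M)\to\kappa Uf^*(M)\, .$$
The second arrow is invertible by Theorem \ref{thm:cycles}(b). By (S3), the
essential image of $\iota$ is stable under colimits, direct factors, shifts and
twists. It contains the suspension spectra of lisse presheaves. Hence it
contains $U(M)$, by Theorem \ref{thm:cycles}(a) and formula \eqref{eq:colim}.
Now $f^*\kappa\to\kappa f^*$ is invertible on the essential image of $\iota$,
because $\iota$ is fully faithful and commutes with $f^*$. So the first arrow is
invertible as well.

The map of (b) is the composite
$$\varphi_*(M)\to\kappa\iota\varphi_*(M)\to\kappa U\lambda(M)\, .$$
The first arrow is invertible by (S3). The map $\iota\varphi_*(M)\to U\lambda(M)$
is given termwise by the counit $\rho_!\rho^*\to 1$, so it is invertible by
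Theorem \ref{thm:cycles}(c).
\end{proof}

\begin{cor}\label{cor:loc}
The premotivic category $\DM_\cdh(-,R)$ has the localization property over
$k$-schemes. It is therefore motivic.
\end{cor}

\begin{proof}
Let $i$ be a closed immersion with open complement $j$. The functor $\psi_*$ is
conservative. It commutes with $i_*$ by adjunction, and with $i^*$ and $j^*$ by
Proposition \ref{prop:basechange}(a). In particular, it sends the counit
$i^*i_*\to 1$ to the corresponding counit of $\SH$. Each condition in
\ref{num:inputs} thus follows from the same condition for $\SH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a:X\to\Spec(k)$ be the structural morphism. Exchange maps are compatible
with composition of adjunctions, so $\theta_X$ is also the composite
$$a^*\varphi_*(\un_k)\to a^*\psi_*(\un_k)\to\psi_*(\un_X)\, .$$
The first arrow is invertible by Proposition \ref{prop:basechange}(b), applied
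to $\Spec(k)$, and the second by Proposition \ref{prop:basechange}(a). Thus
$\theta_X$ is an isomorphism.

Through $\theta_X$, the unit of $(\tau^*,\tau_*)$ on the free module generated by
an object $E$ of $\SH(X)$ is identified with the projection map
$$\eta_E:\psi_*(\un_X)\otimes E\to\psi_*\psi^*(E)\, .$$
We claim that $\eta_E$ is invertible. Both sides commute with sums and twists,
so by (S2) we may assume that $E=g_*(\un_{X'})$, with $g:X'\to X$ proper.
Consider the square
$$\xymatrix{
\psi_*(\un_X)\otimes g_*(\un_{X'})\ar[r]^-{\eta_E}\ar[d]
&\psi_*\psi^*g_*(\un_{X'})\ar[d]\\
g_*g^*\psi_*(\un_X)\ar[r]&g_*\psi_*(\un_{X'})=\psi_*g_*(\un_{X'})\, .
}$$
It commutes, as both composites are adjoint to the tensor product of the counits
of $(\psi^*,\psi_*)$ and of $(g^*,g_*)$. The left arrow is invertible by the
projection formula (S1) in $\SH$. The right arrow is invertible by (S1) and
Corollary \ref{cor:loc}. The lower arrow is invertible by
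Proposition \ref{prop:basechange}(a). This proves the claim.

Free modules generate $\HR_{X/k}\Mod$, and $\tau_*$ preserves sums because
$\psi_*$ does. So the unit is invertible on all modules, and $\tau^*$ is fully
faithful. Its right adjoint $\tau_*$ is conservative because $\psi_*$ is. Hence
$\tau^*$ is an equivalence.
\end{proof}

The following consequence contains the regular case
\cite[Theorem 3.1 and Corollary 5.9]{CD15}.

\begin{cor}\label{cor:normal}
If $X$ is normal, the map $\HR_{X/k}\to\HR_X$ is invertible, and the canonical
functors
$$\HR_X\Mod\to\DM(X,R)\xrightarrow{\ \lambda\ }\DM_\cdh(X,R)$$
are equivalences.
\end{cor}

\begin{proof}
As $\varphi_*$ is conservative, Proposition \ref{prop:basechange}(b) says that
$\lambda$ is fully faithful. Its image is a localizing subcategory which contains
the generators of $\DM_\cdh(X,R)$, so $\lambda$ is an equivalence. In particular,
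$\HR_X\to\psi_*(\un_X)$ is invertible. Since $\theta_X$ is invertible, so is
$\HR_{X/k}\to\HR_X$. The composite of the two displayed functors is then
identified with $\tau^*$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
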